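\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}

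\title{Sharp Morse inequalities for noncompact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a Galois covering of a closed manifold with amenable group $G$. We prove Morse inequalities for Morse functions on $M$ which need be neither invariant nor bounded, with no bound on their higher derivatives. The inequalities hold over every field, in the module of coinvariants of $\ell^\infty(G)$. We also prove a converse: if $M$ is noncompact, simply-connected and of dimension $\ne 1,4$, then every configuration of critical points satisfying the inequalities strictly is realized. If $M$ is moreover contractible, these are exactly the configurations of strongly uniform bounded Morse functions.
\end{abstract}

\maketitle

%%%%% Section 1 %%%%%

\section{Introduction}

A Morse function on a closed manifold satisfies the Morse inequalities over every field. Smale \cite{Sm} proved that there is no other constraint on the numbers of critical points if the manifold is simply-connected of dimension at least $6$. On a noncompact manifold, both sides of the inequalities may be infinite. Kato, Kishimoto and Tsutaya \cite{KKT} found a way to compare them on a Galois covering of a closed manifold, for functions having no symmetry. In this paper, we strengthen their inequalities, weaken their hypotheses, and prove the counterpart of Smale's theorem.

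Let $M$ be a connected smooth $n$-manifold without boundary on which a discrete group $G$ acts freely, properly discontinuously and cocompactly. We lift a Riemannian metric and a triangulation from $M/G$ to $M$, and choose a fundamental domain $K$ consisting of one open simplex from each $G$-orbit. We write $N(A;r)$ for the open $r$-neighborhood of $A$, and call $A$ \emph{coarsely dense} if some $N(A;r)$ is the whole space. Following \cite{KKT}, we record the set $\Crit_k(f)$ of critical points of index $k$ of a Morse function $f\colon M\to\R$ by
\[
  c_k\colon G\to\Z_{\ge0},\quad g\mapsto|\Crit_k(f)\cap gK|.
\]
For a sequence $a=(a_0,a_1,\ldots)$ of numbers or functions, we put
\[
  s_k(a)=a_k-a_{k-1}+\cdots+(-1)^ka_0.
\]
Let $\cI\subset\ell^\infty(G)$ be the span of the functions $\phi-g\cdot\phi$, where $(g\cdot\phi)(x)=\phi(xg)$, and let $\bar\cI$ be its weak closure. We write $\phi_1\ge\phi_2\bmod\cI$ if $\phi_1\ge\phi_2+\phi_3$ for some $\phi_3\in\cI$, and we denote the constant function $1$ by $\one$.

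In \cite{KKT}, a Morse function is called \emph{bounded} if $\nabla^if$ is bounded for $0\le i\le\max\{3,\lceil n/2\rceil\}$. It is called \emph{strongly uniform} if the following hold for certain constants $0<\epsilon_0<\epsilon/2$.
\begin{enumerate}
  \item[(a)] Distinct critical points are at distance at least $2\epsilon$.
  \item[(b)] $|\nabla f|$ is bounded away from zero outside $N(\Crit(f);\epsilon_0)$.
  \item[(c)] The eigenvalues of the Hessians at the critical points are bounded away from zero.
  \item[(d)] The $\epsilon$-ball around each critical point lies in an $n$-simplex.
\end{enumerate}
For such a function and oriented $M/G$, \cite[Theorem 1.3]{KKT} states that $s_k(c)\ge s_k(b^{(2)})\one\bmod\bar\cI$, together with the reverse inequality for $k=n$. Here $b^{(2)}_k$ are the $L^2$-Betti numbers, and the statement has content only for amenable $G$. It is asked in \cite[Section 6]{KKT} whether (d) and the boundedness of $f$ itself can be dropped. We will work with the following larger class. Let
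\[
  \rho_f(x,y)=\inf_\gamma\int_\gamma\min\{1,|\nabla f|\}\,ds,
\]
where $\gamma$ ranges over paths from $x$ to $y$. This is a truncated Agmon distance.

\begin{definition}\label{coarsely uniform}
  A Morse function $f\colon M\to\R$ is \emph{coarsely uniform} if the functions $c_k$ are bounded and there is $\Lambda\ge1$ such that for all $x,y\in M$,
  \begin{enumerate}
    \item $|f(x)-f(y)|\le\Lambda(d(x,y)+1)$, and
    \item $d(x,y)\le\Lambda(\rho_f(x,y)+1)$.
  \end{enumerate}
\end{definition}

Condition (1) holds if either $|f|$ or $|\nabla f|$ is bounded. The other conditions follow from (a) and (b). Indeed, a path whose endpoints are $2\epsilon$ apart has length at least $\epsilon-\epsilon_0$ outside $N(\Crit(f);\epsilon_0)$, and a path from $x$ to $y$ contains $\lfloor d(x,y)/2\epsilon\rfloor$ nonoverlapping such subpaths. Neither (1) nor (2) can be omitted from Theorem \ref{main} below (Example \ref{hypotheses}).

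Suppose that $G$ is amenable, and let $F_1,F_2,\ldots$ be a F\o lner sequence. For a field $\F$, we set
\[
  b^{(2)}_k(\F)=\lim_{i\to\infty}\frac{\dim H_k(F_i\overline K;\F)}{|F_i|}
  \quad\text{and}\quad
  \beta_k=\sup_\F s_k(b^{(2)}(\F)).
\]
The limit exists and is independent of the sequence (see \cite{E,LLS} or Lemma \ref{rank}), and $b_k^{(2)}(\R)=b_k^{(2)}$ by Dodziuk and Mathai \cite{DM}. Our first theorem is the following.

\begin{theorem}\label{main}
  If $G$ is amenable, then every coarsely uniform Morse function on $M$ satisfies
  \[
    s_k(c)\ge\beta_k\one\mod\cI
  \]
  for $k=0,1,\ldots,n-1$, and
  \[
    s_n(c)\equiv(-1)^n\chi(M/G)\one\mod\cI.
  \]
\end{theorem}

\begin{corollary}\label{dense}
  If $G$ is amenable and $b_k^{(2)}(\F)\ne0$ for some field $\F$, then $\Crit_k(f)$ is coarsely dense for every coarsely uniform Morse function $f$.
\end{corollary}

These results answer Questions 6.1, 6.2 and 6.3 of \cite{KKT} affirmatively. The conclusion of Theorem \ref{main} is also stronger than that of \cite{KKT} in two ways. First, $\bar\cI$ is replaced by $\cI$, which means that the error on a F\o lner set $F$ improves from $o(|F|)$ to $O(|\partial F|)$. Second, $\beta_k$ detects torsion, and it can be arbitrarily large when all $L^2$-Betti numbers vanish (Example \ref{Wu}).

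Our second theorem shows that the numbers $\beta_k$ are optimal, and that the functions $c_k$ can even be prescribed pointwise.

\begin{theorem}\label{converse}
  Suppose that $G$ is infinite and amenable, $M$ is simply-connected, and $n\ne1,4$. Let $a_0,\ldots,a_n\colon G\to\Z_{\ge0}$ be bounded functions such that for some $\epsilon>0$,
  \begin{equation}\label{strict}
    s_k(a)\ge(\beta_k+\epsilon)\one\quad(0\le k<n),\qquad s_n(a)\equiv(-1)^n\chi(M/G)\one\mod\cI.
  \end{equation}
  Then there is a strongly uniform bounded Morse function on $M$ with $c_k=a_k$ for all $k$.
\end{theorem}

The construction also determines the least possible density of critical points. We put $\beta_{-1}=0$.

\begin{corollary}\label{mean}
  Let $G$ and $M$ be as in Theorem \ref{converse}. For any $G$-invariant mean $\mu$ on $\ell^\infty(G)$, we have
  \[
    \inf_f\mu(c_k)=\beta_k+\beta_{k-1},
  \]
  whether $f$ ranges over coarsely uniform Morse functions or over strongly uniform bounded ones.
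\end{corollary}

For many manifolds the strictness in \eqref{strict} is necessary, and we get a classification. We call $M$ \emph{large} if it is orientable and has a $G$-map of degree $\pm1$ to a contractible smooth $n$-manifold on which $G$ acts freely, properly discontinuously and cocompactly. Examples are the universal covers of closed aspherical manifolds and of their connected sums with closed simply-connected manifolds.

\begin{theorem}\label{classification}
  Let $M$ be large, and let $a_0,\ldots,a_n\colon G\to\Z_{\ge0}$ be bounded functions.
  \begin{enumerate}
    \item Let $G$ and $M$ be as in Theorem \ref{converse}. There is a strongly uniform bounded Morse function with $c_k=a_k$ for all $k$ if and only if \eqref{strict} holds for some $\epsilon>0$.
    \item Let $G$ be nonamenable. There is such a function if and only if every $a_k$ has coarsely dense support. The ``if'' part does not require largeness.
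  \end{enumerate}
\end{theorem}

We mention the other earlier work closest to ours. For arbitrary $G$, the $L^2$-Morse inequalities are due to Novikov and Shubin \cite{NS} when $f$ is invariant, and to Farber \cite{F} when $df$ is invariant. Dai and Yan \cite{DY} treat functions with finitely many critical points. The congruence for $k=n$ is a Poincar\'e-Hopf formula of the kind proved in \cite{KKT1,KKT2}. As for the converse, Pajitnov \cite{P} computed the asymptotics of the Morse numbers of generic cyclic covers of a closed manifold of dimension $\ge6$ with free abelian fundamental group.

Our proofs are topological and do not use the Witten deformation. In Section \ref{Coinvariants}, we translate relations modulo $\cI$ into estimates on finite sets. In Section \ref{Controlled}, we compare a Morse complex with the simplicial chain complex by maps which can move far only by lowering $f$, and we prove Theorem \ref{main}. In Section \ref{Handle}, we prove an approximate version of Smale's theorem for compact manifolds which need not be simply-connected. In Section \ref{Realization}, we apply it to the pieces of a tiling and prove the remaining results. Section \ref{Questions} contains examples and the cases that we leave open.

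%%%%% Section 2 %%%%%

\section{Coinvariants and Betti numbers}\label{Coinvariants}

In this section, we collect the facts about $\cI$ and $b^{(2)}_k(\F)$ that we need.

\subsection{Isoperimetric criterion}

Fix a finite symmetric generating set $S$ of $G$ and its left-invariant word metric. For a finite set $F\subset G$ and a function $\phi$ on $G$, let
\[
  \partial F=\{(g,s)\in F\times S\mid gs\notin F\}\quad\text{and}\quad\phi(F)=\sum_{g\in F}\phi(g).
\]
The group $G$ is amenable if and only if there is a F\o lner sequence, that is, $|\partial F_i|/|F_i|\to0$. For fixed $r$, only $O(|\partial F|)$ elements lie within distance $r$ of both $F$ and $G-F$. Since $G$ is quasi-isometric to $M$, only $O(|\partial F|)$ translates of $K$ lie within distance $r$ of both $FK$ and $M-FK$.

The next two lemmas are essentially due to Block and Weinberger \cite{BW} and Whyte \cite{Wh}.

\begin{lemma}\label{criterion}
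  Let $\phi\in\ell^\infty(G)$.
  \begin{enumerate}
    \item $\phi\ge0\bmod\cI$ if and only if there is $C>0$ with $\phi(F)\ge-C|\partial F|$ for all finite $F$.
    \item $\phi\in\cI$ if and only if there is $C>0$ with $|\phi(F)|\le C|\partial F|$ for all finite $F$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Necessity follows from $|F\triangle Fg|=O(|\partial F|)$. For sufficiency, consider the compact convex subset
  \[
    \mathcal D=\Big\{\sum_{s\in S}(\psi_s-s\cdot\psi_s)\;\Big|\;\|\psi_s\|_\infty\le C\Big\}
  \]
  of $\R^G$ with the product topology. For a finitely supported function $u$, the minimum of $\langle u,-\rangle$ on $\mathcal D$ is $-C\|\nabla u\|$, where $\|\nabla u\|=\sum_{g,s}|u(g)-u(gs)|$. If $u\ge0$, then the hypothesis in (1) gives
  \[
    \langle u,\phi\rangle=\int_0^\infty\phi(\{u>t\})\,dt\ge-C\int_0^\infty|\partial\{u>t\}|\,dt\ge-C\|\nabla u\|.
  \]
  So by the Hahn-Banach theorem, $\phi$ lies in the closed convex set $\mathcal D+\R^G_{\ge0}$. In (2), the same estimate holds for every $u$ because $\|\nabla u\|=\|\nabla u_+\|+\|\nabla u_-\|$, and hence $\phi\in\mathcal D$.
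\end{proof}

\begin{corollary}\label{consequences}
  Let $\phi\in\ell^\infty(G)$.
  \begin{enumerate}
    \item If $G$ is nonamenable, then $\phi\in\cI$.
    \item If $G$ is amenable and $\phi\ge\epsilon\one\bmod\cI$ with $\epsilon>0$, then $\phi$ has coarsely dense support.
    \item Let $G$ be partitioned into sets $T$ of uniformly bounded diameter. If $\phi(T)\ge0$ for all $T$, then $\phi\ge0\bmod\cI$. If $\phi(T)=0$ for all $T$, then $\phi\in\cI$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  We apply Lemma \ref{criterion}. In (1), we have $|F|=O(|\partial F|)$. In (2), there is a finite set $F$ with $\phi(gF)>0$ for all $g$. In (3), only $O(|\partial F|)$ sets $T$ meet both $F$ and $G-F$.
\end{proof}

\begin{lemma}\label{matching}
  Let $a,c\colon G\to\Z_{\ge0}$ be bounded functions with coarsely dense supports such that $a\equiv c\bmod\cI$. Then there is a bijection from $\{(g,i)\mid1\le i\le c(g)\}$ to $\{(g,i)\mid1\le i\le a(g)\}$ which moves the first coordinate by a bounded distance.
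\end{lemma}

\begin{proof}
  Suppose that every closed ball of integer radius $D$ meets both supports, and let $v$ be the cardinality of such a ball. For a finite set $F$, let $F^j$ be its closed $j$-neighborhood, and let $\Sigma_j=F^j-F^{j-1}$. Choose $r\in\{D+1,\ldots,D+m\}$ minimizing $|\Sigma_r|$. If $j$ is in this range and $|j-r|>D$, then the $D$-ball around a point of $\Sigma_j$ lies in $F^r-F$ or in $F^{m+2D}-F^r$. Hence
  \[
    a(F^r-F)+c(F^{m+2D}-F^r)\ge(m-2D-1)|\Sigma_r|/v.
  \]
  On the other hand, $a(F^r)-c(F^r)\le C|S||\Sigma_r|$ by Lemma \ref{criterion}. Thus $a(F)\le c(F^{m+2D})$ for a large $m$ independent of $F$. The same holds with $a$ and $c$ exchanged. Hall's marriage theorem gives injections of bounded displacement in both directions, and the Schr\"oder-Bernstein construction turns them into the desired bijection.
\end{proof}

\subsection{Betti number over a field}

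Let $\cC$ be the simplicial chain complex of $M$ over a field $\F$. For $A\subset M$, let $\cC(A)$ be the span of the simplices with barycenter in $A$. Let $e_k$ be the number of $k$-simplices in $K$, and let $r_k(F)=\dim\partial\cC_k(FK)$. The following proof uses a random ordering, as in Kieffer's work on entropy \cite{Ki}.

\begin{lemma}\label{rank}
  If $G$ is amenable, then there is a number $\gamma_k=\gamma_k(\F)$ such that
  \[
    r_k(F)=\gamma_k|F|+O(|\partial F|),
  \]
  where the implied constant is independent of $F$ and $\F$.
\end{lemma}

\begin{proof}
  Order $G$ by independent uniform random labels in $[0,1]$. For an $\F G$-submodule $V\subset\cC_i$, put $V(F)=V\cap\cC_i(FK)$. For $g\in F$, let $\lambda_F^V(g)$ be the expected dimension of the space of $gK$-components of the elements of $V(\{g'\in F\mid g'\le g\})$. This number increases with $F$ and is invariant under simultaneous left translation of $F$ and $g$. Its sum over $g\in F$ is $\dim V(F)$. Put $\lambda^V=\sup_P\lambda^V_P(1)$, where $P$ ranges over finite sets containing $1$. Then
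  \begin{equation}\label{leading}
    \dim V(F)\le\lambda^V|F|\quad\text{and}\quad\dim\sum_{g\in F}V(gP)\ge\lambda_P^V(1)|F|,
  \end{equation}
  where the second inequality follows by counting leading components at the elements of $F$.

  Let $Z$ and $B$ be the kernel and the image of $\partial\colon\cC_k\to\cC_{k-1}$, and put $\gamma_k=e_k-\lambda^Z$. The first inequality of \eqref{leading} gives
  \[
    \gamma_k|F|\le r_k(F)\le\lambda^B|F|+O(|\partial F|).
  \]
  Given $P$, choose a finite set $P'\supset P$ with $B(P)\subset\partial\cC_k(P'K)$. The second inequality of \eqref{leading} gives
  \[
    e_k|FP'|=\dim Z(FP')+r_k(FP')\ge(\lambda^Z_P(1)+\lambda^B_P(1))|F|.
  \]
  Letting $F$ run through a F\o lner sequence and then enlarging $P$, we obtain $\lambda^B\le\gamma_k$, which completes the proof.
\end{proof}

It follows that $b_k^{(2)}(\F)=e_k-\gamma_k-\gamma_{k+1}$, so that
\begin{equation}\label{alternating}
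  s_k(b^{(2)}(\F))=s_k(e)-\gamma_{k+1}.
\end{equation}
It also follows that a finite subcomplex $Y$ which differs from $FK$ by $O(|\partial F|)$ open simplices satisfies, uniformly in $\F$,
\begin{equation}\label{subcomplex}
  b_k(Y;\F)=b_k^{(2)}(\F)|F|+O(|\partial F|).
\end{equation}

%%%%% Section 3 %%%%%

\section{Controlled Morse complex}\label{Controlled}

In this section, we prove Theorem \ref{main} and its strict form for large manifolds. All chains have coefficients in a field $\F$, and $\cS(X)$ denotes the singular chain complex of $X$.

\subsection{Descending set}

Let $h\colon M\to\R$ be a proper Morse function which is bounded below. We call an open set \emph{descending} if it contains the closure of the forward trajectory of $-\nabla h$ through each of its points.

\begin{lemma}\label{Morse complex}
  Let $\cU$ be a finite family of descending sets. There are a chain complex $\cE$ with basis $\Crit_k(h)$ in degree $k$ and a chain map $\iota\colon\cE\to\cS(M)$ with the following property. For each $U\in\cU$, the critical points in $U$ span a subcomplex $\cE(U)$, and $\iota$ restricts to a quasi-isomorphism $\cE(U)\to\cS(U)$.
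\end{lemma}

\begin{proof}
  We may assume that $\cU$ contains $M$ and is closed under intersections. Choose regular values $t_0<t_1<\cdots$ tending to infinity, with $t_0<\min h$ and at most one critical value between consecutive ones. Put $U_j=U\cap\{h\le t_j\}$. For a critical point $p$ with $t_{j-1}<h(p)<t_j$, let $D_p$ and $D_p'$ be its unstable and stable discs in $h^{-1}[t_{j-1},t_j]$. If $p\notin U$, then $U\cap D'_p$ is empty. If $p\in U$, then $D_p\subset U$, and the flow contracts $U\cap D_p'$ to $p$. The flow also deforms $U_j-\bigcup_pD'_p$ onto $U_{j-1}$. So by the Thom isomorphism, the classes of the discs $D_p$ with $p\in U$ form a basis of $H_*(U_j,U_{j-1})$.

  Suppose that $\partial$ and $\iota$ are defined below the level $t_{j-1}$ so that $\iota\colon\cE(U_{j-1})\to\cS(U_{j-1})$ is a quasi-isomorphism for all $U\in\cU$. For $p$ as above, let $V$ be the smallest member of $\cU$ containing $p$, and regard $D_p$ as a singular chain. We can write $\partial D_p=\iota z+\partial w$ with a cycle $z\in\cE(V_{j-1})$ and $w\in\cS(V_{j-1})$. Set $\partial p=z$ and $\iota p=D_p-w$. By the five lemma, $\iota\colon\cE(U_j)\to\cS(U_j)$ is a quasi-isomorphism for all $U\in\cU$. The statement follows by passing to the union over $j$.
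\end{proof}

\subsection{Chain contraction}

Let $f$ be a coarsely uniform Morse function with constant $\Lambda$, and let $D$ bound the diameters of the simplices. We put
\[
  \tau=D+(\Lambda+2)(D+1),\quad\ell=4(n+2)^2\tau+\omega,\quad R=\Lambda(2\ell+1),
\]
where $\omega=\sup f-\inf f+1$ if $\sup|f|<\infty$, and $\omega=0$ otherwise.

Fix a nonempty finite set $F\subset G$, and let $A=FK$. For a point $x_0$ and a large $t$, the function $\max\{f,d(x_0,-)-t\}$ equals $f$ on $N(A;R+2)$. We approximate it within $1$ by a Morse function $h$ which equals $f$ on $N(A;R+1)$. Then $h$ is proper and bounded below, $h\ge f-1$, and $|h(x)-h(y)|\le(\Lambda+2)(d(x,y)+1)$. Define
\[
  \delta(x,y)=\rho_h(x,y)+h(y)-h(x)\quad\text{and}\quad U(x,r)=\{y\in M\mid\delta(x,y)<r\}.
\]
The function $\delta$ is continuous and satisfies the triangle inequality. We have $\delta(x,y)\le\tau$ if $x$ and $y$ lie in a common closed simplex, and $\delta(x,y)\le0$ if $y$ lies on the forward trajectory of $x$. In particular, $U(x,r)$ is descending. We claim that
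\begin{equation}\label{near}
  x\in A,\quad y\in U(x,\ell),\quad h(y)\ge h(x)-\ell\quad\Longrightarrow\quad d(x,y)<R.
\end{equation}
Indeed, the assumptions give $\rho_h(x,y)<2\ell$. By Definition \ref{coarsely uniform}(2), a path starting at $x$ has $\rho_h$-length at least $2\ell$ by the time it first reaches distance $R$ from $x$, since $h=f$ near this part of the path. Note that the third assumption in \eqref{near} is automatic if $\sup|f|<\infty$.

Order the vertices of $M$ to regard $\cC$ as a subcomplex of $\cS(M)$. For each subcomplex $Y$, the quotient $\cS(Y)/\cC(Y)$ is acyclic. So the acyclic carrier theorem gives a contraction of $\cS(M)/\cC$ preserving all these quotients. Lift it to a map $\eta$ on $\cS(M)$ which vanishes on $\cC$ and preserves each $\cS(Y)$. Then $\theta=1-\partial\eta-\eta\partial$ is a chain retraction of $\cS(M)$ onto $\cC$ with $\theta(\cS(Y))=\cC(Y)$, and $\ker\theta\cap\cS(Y)$ is acyclic.

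We say that a simplex is \emph{located} at its barycenter and a critical point at itself. Its \emph{height} is the value of $h$ there. Put $t_A=\sup_Ah+\ell$, and let $\Omega$ be the finite set of barycenters and critical points of $h$ with height at most $t_A+2(n+1)\tau$. We apply Lemma \ref{Morse complex} to
\[
  \cU=\{U(x,j\tau)\mid x\in\Omega,\ j=1,\ldots,4(n+2)\}.
\]
Let $\cB$ be the mapping cone of $\psi=\theta\iota\colon\cE\to\cC$, that is,
\[
  \cB_i=\cE_{i-1}\oplus\cC_i,\qquad\partial(u,v)=(-\partial u,\psi u+\partial v).
\]
For $X\subset M$, let $\cB(X)$ be the span of the basis elements located in $X$. A linear map has \emph{reach} $r$ if it sends a basis element located at $x$ into $\cB(U(x,r))$. Such a map raises heights by less than $r$, and reaches add under composition. By construction, $\partial$ has reach $2\tau$ on $\cB(\Omega)$.

\begin{lemma}\label{contraction}
  There is a map $H$ of degree one and reach $4(n+2)\tau$, defined on the basis elements of $\cB_i$ of height at most $t_A+2(n+1-i)\tau$, such that $\partial H+H\partial=1$ on these elements.
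\end{lemma}

\begin{proof}
  Let $x\in\Omega$ and $1\le j<4(n+2)$. We first show that a cycle $(u,v)\in\cB(U(x,j\tau))$ bounds in $\cB(U(x,(j+2)\tau))$. Let $Y$ be the union of the closed simplices meeting $U(x,j\tau)$, so that $Y\subset U'=U(x,(j+1)\tau)$. The cycle $\iota u-\theta\iota u$ is equal to $\partial w$ for some $w\in\ker\theta\cap\cS(Y)$. Then $(u,v-w)$ is a cycle in the mapping cone of $\iota\colon\cE(U')\to\cS(U')$, so it is the boundary of an element $(u',v')$ of that cone. Applying $1\oplus\theta$, we get $(u,v)=\partial(u',\theta v')$, as required.

  Now we construct $H$ with reach $4(i+1)\tau$ in degree $i$ by induction. Let $b$ be a basis element of degree $i$ as in the statement, located at $x$. Then $H\partial b$ is already defined, and $b-H\partial b$ is a cycle in $\cB(U(x,(4i+2)\tau))$. We choose $Hb\in\cB(U(x,(4i+4)\tau))$ with this boundary.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

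The map $H$ may move basis elements arbitrarily far. We truncate it, using the principle familiar from Novikov rings that the identity plus a map lowering heights is injective. Put $\nu_k=\dim\partial\cE_{k+1}(A)$ if $\sup|f|<\infty$, and $\nu_k=0$ otherwise. Here $\cE(A)$ is the span of the critical points in $A$.

\begin{proposition}\label{local inequality}
  There is $C>0$ independent of $F$ and $\F$ such that for $0\le k\le n+1$,
  \[
    s_k(c)(F)\ge s_k(e)|F|-r_{k+1}(F)+\nu_k-C|\partial F|.
  \]
\end{proposition}

\begin{proof}
  Put $\cB^0=\cB_k\oplus\cB_{k-2}\oplus\cdots$ and $\cB^1=\cB_{k+1}\oplus\cB_{k-1}\oplus\cdots$. In this proof, we redefine $H$ to be zero on $\cB_{k+1}$. Then $Q=\partial+H$ exchanges $\cB^0$ and $\cB^1$, and $Q^2=1+H^2$ on $\cB^0$ wherever these maps are defined. Consider the finite sum
  \[
    Q'=Q(1-H^2+H^4-\cdots)\colon\cB^0(A)\to\cB^1.
  \]
  Each term has at most $n+2$ factors. So only basis elements of height at most $t_A$ occur, the map $Q'$ is defined and has reach $\ell$, and $QQ'=1$.

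  Write $Q'=Q_1+Q_2$, where $Q_2$ consists of the matrix entries which lower the height by more than $\ell$. Then $QQ_2$ strictly lowers heights. Looking at a highest basis element in a chain, we see that $QQ_1=1-QQ_2$ is injective on $\cB^0(A)$. By \eqref{near}, the image of $Q_1$ lies in $\cB^1(A^+)$, where $A^+=N(A;R)$. Since $Q=\partial$ on $\cB_{k+1}$, we obtain
  \begin{equation}\label{count}
    \dim\cB^0(A)\le\dim\cB^1(A^+)-\dim\ker(\partial\vert_{\cB_{k+1}(A^+)}).
  \end{equation}
  This kernel contains the cycles of $\cC_{k+1}(A)$. If $\sup|f|<\infty$, then by \eqref{near} it also contains $\partial(u,0)=(-\partial u,\psi u)$ for all $u\in\cE_{k+1}(A)$. So its dimension is at least $e_{k+1}|F|-r_{k+1}(F)+\nu_k$. As $h=f$ on $A^+$ and the functions $c_i$ are bounded, we also have
  \[
    \dim\cB^1(A^+)-\dim\cB^0(A)=(e_{k+1}-s_k(e))|F|+s_k(c)(F)+O(|\partial F|).
  \]
  Substituting these into \eqref{count} gives the statement.
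\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  By Proposition \ref{local inequality}, Lemma \ref{rank} and \eqref{alternating}, there is $C>0$ independent of $F$ and $\F$ such that
  \begin{equation}\label{finite form}
    s_k(c)(F)\ge s_k(b^{(2)}(\F))|F|+\nu_k-C|\partial F|
  \end{equation}
  for $0\le k\le n+1$. For $k<n$, we drop $\nu_k$, take the supremum over $\F$, and apply Lemma \ref{criterion}(1). Since $s_{n+1}=-s_n$ and $s_n(b^{(2)}(\F))=(-1)^n\chi(M/G)$, the cases $k=n,n+1$ and Lemma \ref{criterion}(2) give the congruence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dense}]
  We have $c_k=s_k(c)+s_{k-1}(c)\ge b_k^{(2)}(\F)\one\bmod\cI$, so Corollary \ref{consequences}(2) applies.
\end{proof}

\subsection{Strict inequality}

\begin{proposition}\label{necessity}
  Let $M$ be large, and let $f$ be a coarsely uniform Morse function with $\sup|f|<\infty$. Then $\Crit_k(f)$ is coarsely dense for $0\le k\le n$. If $G$ is amenable, then there is $\epsilon>0$ such that $s_k(c)\ge(\beta_k+\epsilon)\one\bmod\cI$ for $0\le k<n$.
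\end{proposition}

\begin{proof}
  Let $0\le k<n$. We claim that there is $t_0$, independent of $F$ and $\F$, such that every ball of radius $t_0$ contained in $A$ contains a point $p\in\Crit_{k+1}(f)$ with $\partial p\ne0$ in $\cE$.

  Suppose that $N(x;t)\subset A$ contains no such point. Let $Y$ be the subcomplex formed by the closed simplices in $N(x;t-R)$. By \eqref{near}, the maps $\partial$ and $H$ of Lemma \ref{contraction} move basis elements located in $A$ by less than $R$. Write $H(0,v)=(\alpha v,\kappa v)$ for $v\in\cC(Y)$. The identity $\partial H+H\partial=1$ says that $\alpha\colon\cC(Y)\to\cE$ is a chain map and $\psi\alpha=1-\partial\kappa-\kappa\partial$. Define $\Phi\colon\cC(Y)\to\cC$ to be $\psi\alpha$ in degrees $\le k$ and zero in degrees $>k$. This is a chain map because $\partial\alpha=0$ on $\cC_{k+1}(Y)$. It preserves the augmentation and moves simplices by less than $2R$.

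  Let $q\colon M\to M'$ be a $G$-map of degree $\pm1$ as in the definition of largeness. We may assume that it is cellular for an invariant triangulation of $M'$. By cocompactness, $q$ is a quasi-isometry and $M'$ is uniformly contractible. So by induction on the degree, we find $\xi$ satisfying
  \[
    q_\#(1-\Phi)=\partial\xi+\xi\partial
  \]
  such that $\xi\sigma$ is supported within distance $R'$ of $q(\sigma)$ for each simplex $\sigma$ of $Y$. Here $R'$ is independent of $x,t,F,\F$. Let $z$ be the sum of the oriented $n$-simplices of $Y$. Since $\Phi z=0$ and $\xi z=0$, we get $q_\#z=\xi\partial z$. If $t$ is large, then near $q(x)$ the left side has coefficients $\pm1$ and the right side vanishes. This contradiction proves the claim.

  As $F$ is arbitrary, every ball of radius $t_0+R$ contains critical points of $f$ of indices $k$ and $k+1$. This gives the first statement. Next, take a maximal $2(t_0+R)$-separated set of points whose $t_0$-balls lie in $A$. It has at least $\epsilon|F|-O(|\partial F|)$ elements, where $\epsilon>0$ is independent of $F$ and $\F$. The corresponding chains $\partial p$ have disjoint supports, so $\nu_k\ge\epsilon|F|-O(|\partial F|)$. The second statement now follows from \eqref{finite form} and Lemma \ref{criterion}.
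\end{proof}

%%%%% Section 4 %%%%%

\section{Handle decomposition}\label{Handle}

In this section, we construct nearly minimal handle decompositions of certain compact manifolds. Smale's theorem is not enough for our purpose, because a large compact piece of $M$ and its boundary need not be simply-connected even if $M$ is. We refer to \cite{Ke,Mi} for handle moves, Whitehead torsion and the $s$-cobordism theorem.

\subsection{Weak handle decomposition}

A \emph{weak handle decomposition} builds a compact manifold or a cobordism by successively attaching handles and $s$-cobordisms. In dimension at least $6$ the $s$-cobordisms are products, so this is an ordinary handle decomposition. By a \emph{complex} over $\Z\pi$ we mean a finite based free chain complex. It is \emph{trivial} if it is a direct sum of complexes $\Z\pi\xrightarrow{1}\Z\pi$.

Let $(Z;V_-,V_+)$ be a compact cobordism of dimension $n\ge5$ such that $Z$ and $V_\pm$ are connected and the maps $\pi_1(V_\pm)\to\pi=\pi_1(Z)$ are isomorphisms. By handle trading \cite{Wa}, $(Z,V_-)$ has a handle decomposition with indices in $[2,n-2]$. Let $C(Z,V_-)$ be its complex over $\Z\pi$. For $n\ge6$, the following lemma is due to Sharko \cite{Sh}. We include a proof since we also need $n=5$.

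\begin{lemma}\label{Sharko}
  Let $D$ be a complex in degrees $[2,n-2]$ which is simple homotopy equivalent to $C(Z,V_-)$. Then $(Z,V_-)$ has a weak handle decomposition with $\rank D_k$ handles of index $k$.
\end{lemma}

\begin{proof}
  All complexes in this proof lie in degrees $[2,n-2]$. Let $\phi\colon D\to C=C(Z,V_-)$ be a simple equivalence. Let $P$ be the sum over $i<n-2$ of the trivial complexes $D_i\to D_i$ in degrees $i+1,i$. We map $D$ to the $i$-th summand by $\partial$ in degree $i+1$ and by the identity in degree $i$. Together with $\phi$, this gives a simple equivalence $D\to C\oplus P$ which is split injective in each degree. In degree $n-2$, this holds because the map is, up to sign, the top differential of the contractible mapping cone of $\phi$.

  The cokernel is a contractible complex of stably free modules. So it splits off, and it becomes isomorphic to a trivial complex $P'$ after enlarging $P$. We get an isomorphism $u\colon D\oplus P'\to C\oplus P$ with $\sum_i(-1)^i[u_i]=0$ in $\mathrm{Wh}(\pi)$. For $i=2,\ldots,n-3$ in turn, add a trivial complex in degrees $i+1,i$ to both sides, and extend $u$ over it by the matrix $u_i^{-1}$ in both degrees. Then all $[u_i]$ vanish. After a further stabilization, each $u_i$ is a product of elementary matrices and diagonal matrices with entries in $\pm\pi$. Thus by creating cancelling pairs and sliding handles, we obtain a handle decomposition with complex $D\oplus P'$.

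  Attach the handles in the order of their indices. Among the $k$-handles, attach first the upper ends of the summands of $P'$, then those of $D$, and then the lower ends of the summands of $P'$. For any intermediate level $V$, the parts of $Z$ below and above $V$ have fundamental group $\pi$, since all indices lie in $[2,n-2]$. One of these parts is obtained from $V$ by attaching handles of index $\ge3$, so $\pi_1(V)\cong\pi$ too. The handles belonging to the summands of $P'$ in degrees $k+1,k$ are consecutive, and hence they form an $s$-cobordism. This proves the lemma.
\end{proof}

\subsection{Approximate minimality}

For a compact manifold $X$, let $\sigma_k(X)=\max_\F s_k(b(X;\F))$. Note that $\sigma_k(X\sqcup X')\le\sigma_k(X)+\sigma_k(X')$.

\begin{proposition}\label{few handles}
  Let $W$ be a compact connected orientable manifold of dimension $n\ge5$ with nonempty boundary. Let $X$ be a compact codimension zero submanifold of its interior such that every loop in $X$ is null-homotopic in $W$. Suppose that $W$ is obtained from $X$ by attaching at most $m$ handles, and that $\partial W$ has a handle decomposition with at most $m$ handles. Then $W$ has a weak handle decomposition with $w_k$ handles of index $k$, where $w_0=1$ and
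  \[
    s_k(w)=\sigma_k(X)+O(m).
  \]
  The implied constant depends only on $n$.
\end{proposition}

\begin{proof}
  Let $\pi=\pi_1(W)$. We first find a small complex for $W$. By the Smith normal form, the integral handle complex of $X$ is, after a change of basis, the sum of a trivial complex and a complex with ranks
  \[
    d_k=b_k(X;\mathbb Q)+q_k+q_{k-1},
  \]
  where $q_k$ is the least number of generators of the torsion subgroup of $H_k(X;\Z)$. By the universal coefficient theorem, $s_k(d)=\sigma_k(X)$ and $d_k\le2\max_\F b_k(X;\F)$. The universal cover of $W$ is trivial over $X$. So the complex of $W$ over $\Z\pi$ contains that of $X$ tensored with $\Z\pi$, and the quotient has total rank at most $m$. Changes of basis over $\Z$ are simple. Dividing by the trivial subcomplex, we see that the complex of $W$ is simple homotopy equivalent to a complex $D'$ with $\rank D'_k=d_k+O(m)$.

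  Coning off each component of $X$ does not change $\pi$, so $\pi$ has a presentation with at most $m$ generators and $m$ relators. Over any field, we get $b_1(W)\le m$, and $b_{n-1}(W)=b_1(W,\partial W)\le2m$ by duality. Since $b_k(X)\le b_k(W)+m$, it follows that
  \begin{equation}\label{extreme}
    d_0,\ d_1,\ d_{n-1},\ d_n=O(m).
  \end{equation}

  Next we split $W$. As $n\ge5$, arcs and $2$-discs can be embedded disjointly by general position. So the above presentation gives a handlebody $W_-$ in the interior of $W$, with one $0$-handle and $O(m)$ handles of indices $1$ and $2$, such that $\pi_1(W_-)\to\pi$ is an isomorphism. Away from $W_-$, we attach $O(m)$ handles of indices $1$ and $2$ to a collar of $\partial W$ to get a connected submanifold $W_+$ with the same property. The $1$-handles connect the components of $\partial W$ and supply the generators of $\pi$. The $2$-handles supply the relators of $\pi$, and they express the at most $m$ generators coming from $\partial W$ in terms of the new ones.

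  Let $Z$ be the closure of $W-(W_-\cup W_+)$, and let $V_\pm=Z\cap W_\pm$. Since $W_\pm$ is built on $V_\pm$ by handles of index $\ge n-2\ge3$, the manifolds $Z$ and $V_\pm$ are connected with fundamental group $\pi$. The complex $C(Z,V_-)$ is obtained from a handle complex of $W$ by dividing by the complex of $W_-$ and then taking the kernel of the projection to the complex of $(W_+,V_+)$. Up to simple equivalence, these operations are a mapping cone and a shifted mapping cone, and we perform them on $D'$. Thus $C(Z,V_-)$ is simple homotopy equivalent to a complex $D$ in degrees $[0,n]$ with $\rank D_k=d_k+O(m)$.

  Finally we move $D$ into degrees $[2,n-2]$. If its lowest degree is $j\le1$, then $H_j(D)=0$, so $\partial\colon D_{j+1}\to D_j$ has a section $\varsigma$. Delete $D_j$, and replace $D_{j+2}$ by $D_{j+2}\oplus D_j$ with differential $(\partial,\varsigma)$. This preserves the simple homotopy type, since it amounts to adding a trivial complex in degrees $j+2,j+1$, making an elementary change of basis, and dividing by a trivial subcomplex. We do this for $j=0,1$. The cohomology of $D$ with coefficients in $\Z\pi$ vanishes in degrees $\ge n-1$, so the dual operation removes the degrees $n$ and $n-1$. By \eqref{extreme}, the ranks change by $O(m)$. We finish the proof by applying Lemma \ref{Sharko} and adding the handles of $W_\pm$.
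\end{proof}

\subsection{Dimension five}

A smooth $5$-dimensional $s$-cobordism need not be a product. By Quinn \cite{Q}, it becomes a product after taking the connected sum with sufficiently many copies of $S^2\times S^2\times[0,1]$ along an arc joining its two ends. We have no bound on the number of copies, but the next lemma shows that the same copies can be used repeatedly.

\begin{lemma}\label{five}
  Let $\mathcal W$ be a finite set of compact connected orientable $5$-manifolds with nonempty boundary, each having a weak handle decomposition with one $0$-handle. Then there is $\nu\ge0$ with the following property. For any $r$ and any $W_1,\ldots,W_r\in\mathcal W$, every iterated boundary connected sum of $W_1,\ldots,W_r$ has a handle decomposition consisting of one $0$-handle, as many handles of each positive index as $W_1,\ldots,W_r$ have together, and $\nu$ further handles of each of the indices $2$ and $3$.
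\end{lemma}

\begin{proof}
  Suppose that $Y$ is obtained from $Y_0$ by attaching handles of positive index. Then every component of $\partial Y$ contains a small disc which flows down to $\partial Y_0$. Hence any boundary connected sum $Y\natural Y'$ is obtained from a sum $Y_0\natural Y'$ by attaching the same handles. Each intermediate cobordism is changed by the connected sum with $\partial Y'\times[0,1]$ along a flow line.

  Let $J$ be the boundary connected sum of $\nu$ copies of $S^2\times D^3$. We apply the above remark with $Y=W\in\mathcal W$, $Y_0=D^5$ and $Y'=J$. If $\nu$ is large, then by Quinn's theorem the $s$-cobordisms become products. So $J\natural W$ is obtained from $J$ by attaching just the handles of positive index in the weak decomposition of $W$. We fix $\nu$ which works for all $W\in\mathcal W$ and all of the finitely many ways of forming the sum.

  Number the $W_j$ so that each is joined to an earlier one. We apply the remark again with $Y=J\natural W_1\natural\cdots\natural W_{j-1}$, $Y_0=J$ and $Y'=W_j$. By induction, $J\natural W_1\natural\cdots\natural W_r$ is obtained from $J$ by attaching the handles of positive index of $W_1,\ldots,W_r$. Now $J$ consists of one $0$-handle and $\nu$ handles of index $2$, and attaching $\nu$ handles of index $3$ removes the summand $J$.
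\end{proof}

%%%%% Section 5 %%%%%

\section{Realization}\label{Realization}

In this section, we prove Theorems \ref{converse} and \ref{classification} and Corollary \ref{mean}.

\subsection{Function of finite type}

We say that a smooth function $f$ on $M$ is of \emph{finite type} if on each compact subset of $M$, the functions $x\mapsto f(gx)$ for $g\in G$ form a finite set. Let $f$ be a Morse function of finite type. Then $f$ and all its derivatives are bounded, its critical points lie in finitely many orbits, conditions (a) and (c) hold for all small $\epsilon$, and (b) holds for every $\epsilon_0>0$. So $f$ is coarsely uniform, and it is strongly uniform if its critical points lie in open $n$-simplices.

\begin{lemma}\label{moving}
  Let $n\ge2$, and let $f$ be a Morse function of finite type. Let $a_0,\ldots,a_n\colon G\to\Z_{\ge0}$ be bounded functions with $a_k\equiv c_k\bmod\cI$, and suppose that all $a_k$ and $c_k$ have coarsely dense supports. Then there is a strongly uniform bounded Morse function whose critical points are counted by $a_0,\ldots,a_n$.
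\end{lemma}

\begin{proof}
  Choose distinct points $y_{k,i}\in K$ for $1\le i\le\max a_k$, lying in open $n$-simplices and outside $G\cdot\Crit(f)$. By Lemma \ref{matching}, there are bijections $p\mapsto p'$ from $\Crit_k(f)$ to $\{gy_{k,i}\mid i\le a_k(g)\}$ with $d(p,p')$ bounded. The pairs $(p,p')$ lie in finitely many $G$-orbits. Let $\Gamma$ be the union of the orbits of all $p$ and $p'$, which is closed and discrete. Since $n\ge2$, there is a diffeomorphism $\phi_p$ sending $p$ to $p'$ whose support is compact and misses $\Gamma-\{p,p'\}$. We choose one for each orbit of pairs and translate it.

  Each support meets a bounded number of the others. So the $\phi_p$ fall into finitely many families, each having disjoint supports. Let $\phi$ be the composite of the products of these families. Then $\phi(p)=p'$ for all $p$, and $f\circ\phi^{-1}$ is of finite type. This is the desired function.
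\end{proof}

\subsection{Tiling}

In this subsection, $G$ is infinite and amenable, and $M$ is simply-connected. An \emph{$\eta$-tiling} is a partition of $G$ into left translates $T$ of finitely many finite sets, called shapes, such that $|\partial T|\le\eta|T|$. By Downarowicz, Huczek and Zhang \cite{DHZ}, an $\eta$-tiling exists for every $\eta>0$.

We associate a compact submanifold to each finite set $T\subset G$. Choose a compactly supported smooth function $u\ge0$ with $\sum_gu\circ g^{-1}=1$, and put
\[
  v_T=2\sum_{g\cdot\supp(u)\subset TK}u\circ g^{-1}.
\]
Then $0\le v_T\le2$, the support of $v_T$ lies in $TK$, and $v_T=2$ outside a neighborhood of $M-TK$ of fixed radius. As $T$ and $g$ vary, the functions $v_T\circ g$ form a finite set on any compact set. So by transversality, there is an invariant function $f_0\colon M\to(0,1)$ such that every $f_0-v_T$ is a Morse function having $0$ as a regular value. We define
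\[
  W_T=\{f_0-v_T\le0\}\subset TK.
\]
For the same reason, a generic invariant function restricts to a Morse function on every $\partial W_T$. In both cases, the number of critical points in $gK$ is bounded independently of $T$ and $g$. The sets $TK-W_T$ and $\partial W_T$ lie in $O(|\partial T|)$ translates of $K$. In particular, $\partial W_T$ has a handle decomposition with $O(|\partial T|)$ handles. Below, implied constants depend only on $M$ and the choices made so far.

\begin{lemma}\label{Betti of tile}
  We have $\sigma_k(W_T)=\beta_k|T|+O(|\partial T|)$.
\end{lemma}

\begin{proof}
  There are subcomplexes $Y\subset W_T\subset Y'$ which differ from $TK$ by $O(|\partial T|)$ simplices. Over any field, $b_k(W_T)$ is at least the rank of $H_k(Y)\to H_k(Y')$, which is $b_k(Y)-O(|\partial T|)$. The map $H_k(W_T)\to H_k(M)$ factors through $H_k(Y')$, and by the Mayer-Vietoris sequence, its kernel lies in the image of $H_k(\partial W_T)$. Hence $b_k(W_T)\le b_k(Y')+O(|\partial T|)$. The statement follows from \eqref{subcomplex}.
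\end{proof}

\begin{lemma}\label{nesting}
  Let $\cT$ be an $\eta$-tiling. If $T\subset G$ is finite and $|\partial T|/|T|$ is small enough in terms of $\cT$ and $\eta$, then there is a family of tiles $T'\in\cT$ contained in $T$ with the following properties, where $X=\coprod_{T'}W_{T'}$.
  \begin{enumerate}
    \item The tiles $T'$ cover all but at most $\eta|T|$ elements of $T$.
    \item Each $W_{T'}$ lies in the interior of a single component of $W_T$, and every loop in $X$ is null-homotopic in $W_T$.
    \item $W_T$ is obtained from $X$ by attaching $O(\eta|T|)$ handles.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Since $M$ is simply-connected and $\cT$ has finitely many shapes, there is $r>0$ such that each $W_{T'}$ lies in a connected open subset of $N(T'K;r)$ in which all of its loops are null-homotopic. Take the tiles $T'$ such that $v_T=2$ on $N(T'K;r)$. Then (2) holds. The uncovered elements of $T$ lie within a bounded distance of $G-T$, so (1) holds if $|\partial T|/|T|$ is small. The function $f_0-v_T-\sum_{T'}v_{T'}$ is locally of the form $f_0-v_T$ or $f_0-v_{T'}-2$, so it is a Morse function. Its sublevel sets at the regular values $-2$ and $0$ are $X$ and $W_T$. As $W_T-X$ lies in $O(\eta|T|)$ translates of $K$, we get (3).
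\end{proof}

\begin{proposition}\label{efficient}
  If $n\ne1,4$, then for every $\epsilon>0$, there is a Morse function of finite type such that $s_k(c)\le(\beta_k+\epsilon)\one\bmod\cI$ for $0\le k\le n$.
\end{proposition}

\begin{proof}
  First let $n\ge5$. Take an $\eta$-tiling $\cT_1$, and then an $\eta$-tiling $\cT_2$ whose tiles satisfy the hypothesis of Lemma \ref{nesting} for $\cT_1$. For $T\in\cT_2$, every component of $W_T$ is orientable and has nonempty boundary. We apply Proposition \ref{few handles} to each component. The numbers $m$ add up to $O(\eta|T|)$. So by Lemma \ref{Betti of tile}, we obtain a weak handle decomposition of $W_T$ with
  \begin{equation}\label{tile bound}
    s_k(w)\le\sum_{T'}\sigma_k(W_{T'})+O(\eta|T|)\le(\beta_k+O(\eta))|T|.
  \end{equation}
  We make these choices once for each shape. If $n\ge6$, this is a handle decomposition, and we put $\cT=\cT_2$.

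  If $n=5$, let $\mathcal W$ consist of $D^5$ and the components of $W_T$ for the shapes $T$ of $\cT_2$, and let $\nu$ be as in Lemma \ref{five}. Take an $\eta$-tiling $\cT$ whose tiles $T$ satisfy $\nu|\partial T|\le\eta|T|$ and the hypothesis of Lemma \ref{nesting} for $\cT_2$. Let $X\subset W_T$ be given by that lemma. Choosing a maximal forest of $1$-handles, we see that each component of $W_T$ is obtained by attaching handles to an iterated boundary connected sum of balls and components of $X$. The numbers of these handles, balls and components are $O(\eta|T|)$ in total. Since $W_T$ has $O(|\partial T|)$ components, Lemma \ref{five} and \eqref{tile bound} give a handle decomposition of $W_T$ with $s_k(w)\le(\beta_k+O(\eta))|T|$.

  In both cases, the handle decomposition of $W_T$ for $T\in\cT$ comes from a Morse function on $W_T$. By the uniqueness of collars, we may take it to agree with $f_0-v_T$ near $\partial W_T$. We choose one such function for each shape and translate it. Extending by $f_0-\sum_{T\in\cT}v_T$ outside the submanifolds $W_T$, we get a Morse function of finite type on $M$. It has $O(|\partial T|)$ critical points in $TK-W_T$, so $s_k(c)(T)\le(\beta_k+O(\eta))|T|$ for all $T\in\cT$. For small $\eta$, the statement follows from Corollary \ref{consequences}(3).

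  Now let $n=2,3$. The closed manifold $M/G$ has infinite amenable fundamental group, so it is finitely covered by a bundle over the circle. For $n=2$ this is the torus. For $n=3$ it is $S^2\times S^1$ or a torus bundle, by the geometrization theorem (see \cite{AFW}). The $j$-fold cyclic cover of this bundle is a union of two copies of the fiber times an interval. So it has a Morse function whose number of critical points is independent of $j$. The lift of this function to $M$ is of finite type. Each $c_k$ is a function on a finite transitive $G$-set, so it is congruent modulo $\cI$ to its average, which is $O(1/j)$. By Theorem \ref{main}, all $b_k^{(2)}(\F)$ vanish. Hence $\beta_k=0$, and a large $j$ gives the statement.
\end{proof}

\subsection{Proofs of Theorems \ref{converse} and \ref{classification}}

\begin{proof}[Proof of Theorem \ref{converse}]
  Let $f$ be given by Proposition \ref{efficient} for $\epsilon/2$. Then $s_k(a)-s_k(c)\ge\frac\epsilon2\one\bmod\cI$ for $k<n$. By Lemma \ref{criterion}, if $\eta$ is small, the integers
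  \[
    m_k(T)=s_k(a)(T)-s_k(c)(T)\qquad(0\le k<n)
  \]
  are nonnegative for all tiles $T$ of an $\eta$-tiling. They are also bounded. In the interior of $TK$, we create $m_k(T)$ cancelling pairs of critical points of indices $k$ and $k+1$. Up to translation there are only finitely many cases, so we can keep $f$ of finite type. Such a pair increases $s_k(c)(T)$ by one and does not change $s_j(c)(T)$ for $j\ne k$.

  The new function satisfies $c_k(T)=a_k(T)$ for all $T$ and $k<n$. Hence $c_k\equiv a_k\bmod\cI$ for $k<n$ by Corollary \ref{consequences}(3). This also holds for $k=n$ by the congruences in Theorem \ref{main} and \eqref{strict}. Since $\beta_k+\beta_{k-1}\ge b_k^{(2)}\ge0$, we have
  \[
    c_k\equiv a_k=s_k(a)+s_{k-1}(a)\ge\epsilon\one\mod\cI
  \]
  for $0\le k\le n$. So all supports are coarsely dense by Corollary \ref{consequences}(2), and Lemma \ref{moving} completes the proof.
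\end{proof}

\begin{proof}[Proof of Corollary \ref{mean}]
  The mean $\mu$ is positive and vanishes on $\cI$, and $c_k=s_k(c)+s_{k-1}(c)$. So Theorem \ref{main} gives the lower bound, and Proposition \ref{efficient} gives the upper bound for functions of finite type. The critical points of such a function can be moved into open $n$-simplices by the lift of a small isotopy of $M/G$. This makes it strongly uniform, and by Lemma \ref{criterion}, it does not change $c_k$ modulo $\cI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
  Necessity in both parts follows from Theorem \ref{main} and Proposition \ref{necessity}. Sufficiency in (1) is Theorem \ref{converse}. If $G$ is nonamenable, then $n\ge2$, and $\cI=\ell^\infty(G)$ by Corollary \ref{consequences}(1). So Lemma \ref{moving} applies to the lift of any Morse function on $M/G$ having critical points of all indices.
\end{proof}

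%%%%% Section 6 %%%%%

\section{Examples and questions}\label{Questions}

In this section, we examine our hypotheses and state what remains open.

\begin{example}\label{Wu}
  Let $M$ be the universal cover of the connected sum of the $5$-torus and $r\ge1$ copies of $SU(3)/SO(3)$. The latter is a simply-connected rational homology sphere with $H_2=\Z/2$. So all $L^2$-Betti numbers of $M$ vanish, while $b_2^{(2)}(\F_2)=b_3^{(2)}(\F_2)=r$. Thus $\beta_2=r$ and $\beta_k=0$ for $k\ne2$. Since $M$ is large, Theorem \ref{classification} lists all configurations of critical points of strongly uniform bounded Morse functions on it.
\end{example}

\begin{example}\label{hypotheses}
  Let $M$ be as in Example \ref{Wu}. By Hirsch \cite{H}, there is a function $h$ on $M$ without critical points. Then $\arctan h$ satisfies all of Definition \ref{coarsely uniform} except possibly (2), and it violates the conclusion of Corollary \ref{dense}.

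  Next, take a proper Morse function $h\ge0$. Push its critical points towards infinity along a locally finite family of disjoint arcs, so that they become $6$-separated and not coarsely dense. If $\phi'>0$ grows fast enough, then $|\nabla(\phi\circ h)|\ge1$ outside $N(\Crit(h);1)$. So $\phi\circ h$ satisfies all of Definition \ref{coarsely uniform} except possibly (1), and it violates the same conclusion.
\end{example}

\begin{example}
  Simple connectivity is needed for the converse. Let $\Sigma$ be an integral homology $n$-sphere with finite fundamental group $\Pi\ne1$, and let $M$ be the $\Z^n$-cover of the connected sum of the $n$-torus and $\Sigma$. Then all $\beta_k$ vanish. The cover with group $\Z^n\times\Pi$ has first $L^2$-Betti number $1-1/|\Pi|$ by the Mayer-Vietoris sequence. Applying Theorem \ref{main} to the lift of a coarsely uniform Morse function on $M$, we get $\mu(c_1)\ge1-1/|\Pi|$ for every invariant mean $\mu$.
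\end{example}

For $n=1$, maxima and minima alternate, so $c_0$ and $c_1$ cannot be prescribed pointwise. For $n=4$, the methods of Section \ref{Handle} are not available, and we do not know the answer.

\begin{question}
  Does Theorem \ref{converse} hold for $n=4$?
\end{question}

If $M$ is not large, then Theorems \ref{main} and \ref{converse} leave undecided the configurations which satisfy the inequalities but not strictly.

\begin{question}
  Let $G$ and $M$ be as in Theorem \ref{converse}, where $M$ is not large. For which $k<n$ is there a strongly uniform bounded Morse function with $s_k(c)\equiv\beta_k\one\bmod\cI$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AFW} M. Aschenbrenner, S. Friedl, and H. Wilton, 3-Manifold Groups, EMS Series of Lectures in Mathematics, European Mathematical Society, Z\"urich, 2015.

\bibitem{BW} J. Block and S. Weinberger, Aperiodic tilings, positive scalar curvature, and amenability of spaces, J. Amer. Math. Soc. \textbf{5} (1992), 907-918.

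\bibitem{DY} X. Dai and J. Yan, Witten deformation for noncompact manifolds with bounded geometry, J. Inst. Math. Jussieu \textbf{22} (2023), 643-680.

\bibitem{DM} J. Dodziuk and V. Mathai, Approximating $L^2$ invariants of amenable covering spaces: a combinatorial approach, J. Funct. Anal. \textbf{154} (1998), 359-378.

\bibitem{DHZ} T. Downarowicz, D. Huczek, and G. Zhang, Tilings of amenable groups, J. Reine Angew. Math. \textbf{747} (2019), 277-298.

\bibitem{E} G. Elek, The rank of finitely generated modules over group algebras, Proc. Amer. Math. Soc. \textbf{131} (2003), 3477-3485.

\bibitem{F} M. Farber, Von Neumann Betti numbers and Novikov type inequalities, Proc. Amer. Math. Soc. \textbf{128} (2000), 2819-2827.

\bibitem{H} M.W. Hirsch, On imbedding differentiable manifolds in euclidean space, Ann. of Math. (2) \textbf{73} (1961), 566-571.

\bibitem{KKT} T. Kato, D. Kishimoto, and M. Tsutaya, Morse inequalities for noncompact manifolds, arXiv:2411.04463.

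\bibitem{KKT1} T. Kato, D. Kishimoto, and M. Tsutaya, Vector fields on non-compact manifolds, Algebr. Geom. Topol. \textbf{24} (2024).

\bibitem{KKT2} T. Kato, D. Kishimoto, and M. Tsutaya, Uniform Lefschetz fixed-point theory, arXiv:2512.10182.

\bibitem{Ke} M. Kervaire, Le th\'eor\`eme de Barden-Mazur-Stallings, Comment. Math. Helv. \textbf{40} (1965), 31-42.

\bibitem{Ki} J.C. Kieffer, A generalized Shannon-McMillan theorem for the action of an amenable group on a probability space, Ann. Probab. \textbf{3} (1975), 1031-1037.

\bibitem{LLS} P. Linnell, W. L\"uck, and R. Sauer, The limit of $\mathbb{F}_p$-Betti numbers of a tower of finite covers with amenable fundamental groups, Proc. Amer. Math. Soc. \textbf{139} (2011), 421-434.

\bibitem{Mi} J. Milnor, Whitehead torsion, Bull. Amer. Math. Soc. \textbf{72} (1966), 358-426.

\bibitem{NS} S.P. Novikov and M.A. Shubin, Morse inequalities and von Neumann $\mathrm{II}_1$-factors, Dokl. Akad. Nauk SSSR \textbf{289} (1986), 289-292.

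\bibitem{P} A.V. Pajitnov, On the asymptotics of Morse numbers of finite covers of manifolds, Topology \textbf{38} (1999), 529-541.

\bibitem{Q} F. Quinn, The stable topology of 4-manifolds, Topology Appl. \textbf{15} (1983), 71-77.

\bibitem{Sh} V.V. Sharko, Functions on Manifolds: Algebraic and Topological Aspects, Transl. Math. Monogr. \textbf{131}, Amer. Math. Soc., Providence, 1993.

\bibitem{Sm} S. Smale, On the structure of manifolds, Amer. J. Math. \textbf{84} (1962), 387-399.

\bibitem{Wa} C.T.C. Wall, Geometrical connectivity. I, J. London Math. Soc. (2) \textbf{3} (1971), 597-604.

\bibitem{Wh} K. Whyte, Amenability, bi-Lipschitz equivalence, and the von Neumann conjecture, Duke Math. J. \textbf{99} (1999), 93-112.

\end{thebibliography}

\end{document}
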